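\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{Simpler Algorithms for Two Classic TSP Variants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Berg, Buchin, Jansen, and Woeginger (ICALP 2016) improved the textbook running
times for two variants of the \textsc{Traveling Salesman Problem}. We give simpler,
self-contained proofs of both speedups.

The main result is that a shortest pyramidal tour through $n$ points in the plane
can be found in $\Oh(n\log^2 n)$ time and $\Oh(n)$ storage. The known proofs construct
additively weighted Voronoi diagrams and perform point location in them. Ours does
neither, and only maintains a list of intervals on a moving line. For bitonic tours
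one pass of this line suffices, which lowers the running time to $\Oh(n\log n)$.

The second result is that a best \textsc{$k$-opt} move can be found in
$\Oh(n^{\floor{2k/3}+1})$ time for fixed $k\ge3$. We obtain it by scanning along the
tour, with a one-line count of the positions that the scan must remember.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

A well-known exercise in the textbook of Cormen, Leiserson, Rivest, and
Stein~\cite{CLRS} asks for a shortest \emph{bitonic} tour through $n$ points in the
plane, that is, a shortest tour made of two $x$-monotone chains. The intended
solution takes $\Oh(n^2)$ time. It applies equally to \emph{pyramidal} tours, whose
two chains are monotone in an arbitrary prescribed order of the points. Another
familiar bound is the $\Oh(n^k)$ time for one step of the \textsc{$k$-opt} heuristic,
which looks for the best way to exchange $k$ edges of a given tour.

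De Berg, Buchin, Jansen, and Woeginger~\cite{BBJW} improved both bounds. Their
algorithm for pyramidal tours is quickly described, but it delegates most of the
work to three tools: the construction of additively weighted Voronoi
diagrams~\cite{Fortune}, point location in subdivisions with curved
edges~\cite{Snoeyink}, and the logarithmic method~\cite{BS}. Our aim is a short proof
that assumes nothing beyond balanced search trees and priority queues.

\subsection{Our contributions}

\paragraph{Pyramidal tours in the plane.}
We reprove the main theorem of de Berg et al.~\cite[Theorem~1]{BBJW}: a shortest
pyramidal tour can be computed deterministically in $\Oh(n\log^2 n)$ time and
$\Oh(n)$ storage. The simplest earlier route that we know has two steps. First one
passes to a dynamic program with $n$ states and no bulk updates, as suggested in two
footnotes of~\cite{BBJW}; Park~\cite{Park} used a recurrence of this kind for Monge
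instances. Then one answers its weighted nearest-neighbor queries by the
divide-and-conquer scheme of Wang and Xue~\cite[Appendix~B]{WX}. This route still
builds a weighted Voronoi diagram at every node of the recursion and locates points
in it.

We keep the recurrence and the recursion, and dispense with the diagrams and the
point location. It is enough to find the nearest weighted point \emph{to the left}
of each query, since a mirrored pass handles the right. For this we only need to
know which point is nearest along a vertical line that moves to the right.
One-sided sweeps of this type were used for all-nearest-neighbors problems by
Hinrichs, Nievergelt, and Schorn~\cite{HNS} and by Graf and Hinrichs~\cite{GH}, and
the idea of queueing the moments at which intervals vanish is
Fortune's~\cite{Fortune}. What we add is a version for arbitrary weights with a short
correctness proof. It rests on a Lipschitz argument (Lemma~\ref{le:lipschitz}), uses
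no structural facts about Voronoi diagrams, and needs no special treatment of
simultaneous events.

The sweep can also accept a point after the line has passed it. This lets us compute
a shortest bitonic tour without any recursion, in $\Oh(n\log n)$ time. The best
previous bound we are aware of is the $\Oh(n\log^2 n)$ of~\cite{BBJW}.

\paragraph{$k$-OPT in the graph setting.}
We also reprove the $\Oh(n^{\floor{2k/3}+1})$ bound for finding a best
$k$-move~\cite[Theorem~6]{BBJW}. The original proof subdivides the tour edges, finds
a large set of non-interfering removed edges, enumerates the positions of the
others, and places the rest by dynamic programming. We replace these four steps by
one shortest-path computation, at the price of more storage.

Fixing the reconnection pattern in advance is an idea from~\cite{BBJW}, and we use it
in the form given by Cygan, Kowalik, and Soca{\l}a~\cite{CKS}. Albert, Aldred,
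Atkinson, and Holton~\cite{AAAH} obtained the same exponent for permutation pattern
matching by a similar scan. For $k\ge5$, faster but more involved algorithms based on
tree decompositions are known~\cite{CKS,Gaspers}. We do not revisit the results
of~\cite{BBJW} on bottleneck tours, \textsc{2-opt}, or the hardness of \textsc{3-opt}.

\section{Simpler pyramidal TSP}

Let $p_1,\dots,p_n$, with $n\ge3$, be points in the plane in the prescribed order. A
path is \emph{increasing} if its indices increase. A \emph{pyramidal tour} consists
of two increasing paths from $p_1$ to $p_n$ that together visit every other point
exactly once. As in~\cite{BBJW}, arithmetic and square roots take constant time, and
the $x$-coordinates are distinct.\footnote{For pyramidal tours this loses no
generality. Let $\delta>0$ be a lower bound on the nonzero differences of
$x$-coordinates, found by sorting, and let $h$ exceed all differences of
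$y$-coordinates. For $\varepsilon=\delta/h$, the similarity
$(x,y)\mapsto(x+\varepsilon y,\,y-\varepsilon x)$ makes the $x$-coordinates distinct.}

\subsection{The algorithm}

For $1\le i<n$, let $D_i$ be the least total length of two increasing paths that
start at $p_1$, end at $p_i$ and $p_{i+1}$, and together visit each of
$p_2,\dots,p_{i+1}$ exactly once. Then $D_1=|p_1p_2|$. Every pyramidal tour contains
the edge $p_{n-1}p_n$, so the optimal length is $D_{n-1}+|p_{n-1}p_n|$.

For $i\ge2$, the predecessor of $p_{i+1}$ in such a pair of paths is some $p_j$ with
$j<i$, and $p_{j+1},\dots,p_i$ are consecutive on the other path. Removing
$p_jp_{i+1}$ and the edges of $p_{j+1}\cdots p_i$ leaves a pair as in the definition
of $D_j$, and every such pair can be extended in this way. Writing $L_i$ for the
length of the path $p_1p_2\cdots p_i$, we get
$D_i=\min_{j<i}(D_j+L_i-L_{j+1}+|p_jp_{i+1}|)$. With $w_i:=D_i-L_{i+1}$ this becomes
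\begin{equation}\label{eq:rec}
w_1=0,\qquad
w_i=\min_{j<i}\bigl(w_j+|p_jp_{i+1}|\bigr)-|p_ip_{i+1}|\qquad(2\le i<n).
\end{equation}
Once a minimizing $j$ is known for every $i$, an optimal tour can be traced back from
$i=n-1$ in linear time. It thus suffices to evaluate~\eqref{eq:rec}.

A \emph{site} is a point $s$ with a real weight $w_s$, and we put
$f_s(z):=w_s+|sz|$. For a set $S$ of sites let $F(z):=\min_{s\in S}f_s(z)$, with
$F=\infty$ if $S$ is empty. A site attaining the minimum is \emph{nearest} to $z$. We
regard $p_j$ as a site of weight $w_j$.

Our data structure holds a set $S$, initially empty, and a vertical line $\ell$,
initially far to the left. No site of $S$ is ever to the right of $\ell$. There are
two operations.
\begin{itemize}
\item \textsc{Query}$(z)$, for a point $z$ on or to the right of $\ell$, moves $\ell$
to $z$ and reports $F(z)$ and a nearest site.
\item \textsc{Insert}$(t)$ adds a site $t$ to $S$. It may be called directly after
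\textsc{Query}$(z)$, provided that $t$ is strictly to the right of all sites in $S$,
that $t$ is not to the right of $\ell$, and that $f_t(z)\le F(z)$.
\end{itemize}

\begin{theorem}\label{th:sweep}
Any sequence of $m$ such operations can be executed in $\Oh(m\log m)$ time with
$\Oh(m)$ storage.
\end{theorem}

We prove this in Section~\ref{se:sweep}, after deriving the bounds for tours.

\begin{theorem}\label{th:pyramidal}
A shortest pyramidal tour through $n$ points in the plane, with respect to any given
order, can be found in $\Oh(n\log^2 n)$ time with $\Oh(n)$ storage.
\end{theorem}

\begin{proof}
For each $i$ we keep a tentative value $\mu_i$ of the minimum in~\eqref{eq:rec},
initially $\infty$, with the index that attains it. We process the index interval
$\{1,\dots,n-1\}$ recursively. When we start on an interval $I$, all indices $j$
preceding $I$ are already accounted for in $\mu_i$ for every $i\in I$. If $I=\{i\}$,
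we read off $w_i$ from~\eqref{eq:rec}. Otherwise we split $I$ into a first half $I_1$
and a second half $I_2$, and do the following.
\begin{enumerate}
\item Process $I_1$.
\item For every $i\in I_2$, lower $\mu_i$ to $\min_{j\in I_1}(w_j+|p_jp_{i+1}|)$ if
this is smaller.
\item Process $I_2$.
\end{enumerate}

For Step~2, sort the points $p_j$ $(j\in I_1)$ and $p_{i+1}$ $(i\in I_2)$, which are
all distinct, by $x$-coordinate. Starting with an empty structure, query them in this
order. After the query at a site $p_j$, insert $p_j$ if $w_j\le F(p_j)$. If instead
$w_j>f_s(p_j)$ for some $s\in S$, then $f_{p_j}>f_s$ everywhere by the triangle
inequality, so $p_j$ is not needed. In this way each $p_{i+1}$ learns its nearest
site among those to its left. A mirrored pass handles the sites to its right.

By Theorem~\ref{th:sweep}, Step~2 takes $\Oh(|I|\log|I|)$ time, which sums to
$\Oh(n\log^2 n)$ over the recursion. Its $\Oh(|I|)$ storage is released before Step~3.
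\end{proof}

\paragraph{Bitonic tours.}
When the prescribed order is the left-to-right order, the sweep itself produces the
weights as they are needed.

\begin{theorem}\label{th:bitonic}
A shortest bitonic tour through $n$ points in the plane can be found in
$\Oh(n\log n)$ time with $\Oh(n)$ storage.
\end{theorem}

\begin{proof}
Sort the points by $x$-coordinate. For $i=1,\dots,n-1$, call
\textsc{Query}$(p_{i+1})$, obtain $w_i$ from~\eqref{eq:rec}, and call
\textsc{Insert}$(p_i)$. The insertion is allowed: for $i=1$ we have $F=\infty$, and
for $i\ge2$ equation~\eqref{eq:rec} says that $f_{p_i}(p_{i+1})=F(p_{i+1})$.
\end{proof}

\subsection{The data structure}\label{se:sweep}

Let $a$ and $b$ be sites, and let $z\notin\{a,b\}$ be a point that is not to the left
of either. We call $z$ an \emph{$(a,b)$-breakpoint} if
\[
f_a(z)=f_b(z)\qquad\text{and}\qquad\partial_yf_a(z)>\partial_yf_b(z).
\]
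Thus $a$ is the nearer of the two just below $z$, and $b$ is the nearer just above.
The definition is transitive: a point that is both an $(a,b)$-breakpoint and a
$(b,c)$-breakpoint is an $(a,c)$-breakpoint, and in particular $a\ne c$.

\begin{lemma}\label{le:two}
Let the site $s$ be strictly to the left of the site $t$, and consider the vertical
lines through $t$ or to its right.
\begin{enumerate}
\item[(i)] On each of them, $f_t-f_s$ has negative $y$-derivative below the line
$st$, value $w_t-f_s(t)$ on the line $st$, and positive $y$-derivative above it.
\item[(ii)] Either none of them contains an $(s,t)$-breakpoint, or each contains
exactly one, which moves continuously with the line. The same holds for
$(t,s)$-breakpoints.
\end{enumerate}
\end{lemma}

\begin{proof}
The derivative $\partial_yf_s(z)$ is the sine of the angle of inclination of the ray
from $s$ to $z$, and likewise for $t$. Both angles lie in $[-\pi/2,\pi/2]$. The angle
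at $t$ is the smaller one if $z$ is below the line $st$, and the larger one if $z$ is
above it. If $z$ is on that line, then $|sz|=|st|+|tz|$. This proves~(i).

Consequently the $(s,t)$-breakpoints are the zeros of $f_t-f_s$ strictly below the
line $st$. On this part of a vertical line, $f_t-f_s$ decreases strictly from its
limit $w_t-w_s+y_t-y_s$ at $y=-\infty$ to the value $w_t-f_s(t)$. Neither number
depends on the vertical line, so there is one zero on every line or on none. The zero
is a sign change of a function that is continuous in $(x,y)$, so it moves
continuously. The case of $(t,s)$-breakpoints is symmetric.
\end{proof}

The next lemma shows that when $\ell$ moves, it is enough to keep neighboring sites
in agreement. No other site can become strictly nearer unnoticed.

\begin{lemma}\label{le:lipschitz}
Let $\sigma$ be a closed vertical slab with no site of $S$ to the right of its left
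boundary. Suppose $\sigma$ is covered by finitely many closed sets, on each of which
a function $G\colon\sigma\to\mathbb{R}$ equals $f_s$ for some $s\in S$. If $G=F$ on
the left boundary, then $G=F$ on all of $\sigma$.
\end{lemma}

\begin{proof}
First, $G$ is $1$-Lipschitz. Indeed, we can traverse any segment in $\sigma$ by
repeatedly jumping to its last point that shares one of the sets with the current
point. As the sets are closed and finite in number, every jump makes progress, and no
set is used twice. A jump changes $G$ by at most its length, because every $f_s$ is
$1$-Lipschitz.

Now let $z\in\sigma$ and $s\in S$, and let $u$ be a point where the segment $sz$ meets
the left boundary. Then
\[
G(z)\le G(u)+|uz|\le f_s(u)+|uz|=f_s(z).
\]
Hence $G\le F$, while $G\ge F$ holds by assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sweep}]
The first insertion creates a single interval covering $\ell$. From then on we keep
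$\ell$ divided into closed intervals, called \emph{windows}, each labeled with a
site. A site may label several windows or none. We maintain two invariants.
\begin{enumerate}
\item[(I1)] The label of a window is a nearest site of each of its points.
\item[(I2)] If a window labeled $a$ lies directly below a window labeled $b$, their
common endpoint is an $(a,b)$-breakpoint.
\end{enumerate}
We store only the labels, from bottom to top, in a balanced search tree, and compute
endpoints from (I2) when needed. By Lemma~\ref{le:two}(ii), the endpoints continue to
exist and move continuously as $\ell$ moves to the right. The \emph{collapse time} of
a bounded window is the first position of $\ell$, from the current one onward, at
which its two endpoints coincide. We keep the finite collapse times in a priority
queue, and recompute a window's time whenever it gets a new neighbor.

\medskip\noindent\emph{Queries.}
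While the earliest collapse time is at most the $x$-coordinate of $z$, advance $\ell$
to that time and delete the collapsed window. Ties are taken one at a time in any
order. Then advance $\ell$ to $z$ and find a window containing $z$ by binary search.
By (I1), its label gives the answer. At this point no window is a single point.

We check the invariants. During an advance the endpoints do not pass one another, so
the windows sweep out closed regions that cover a slab. On the region of a window
labeled $s$, put $G:=f_s$. By (I2) these definitions agree where regions meet, and
Lemma~\ref{le:lipschitz} shows that (I1) is preserved. A deleted window is a single
point. If it has label $b$ and its lower and upper neighbors have labels $a$ and $c$,
this point is an $(a,c)$-breakpoint by transitivity. So deletions preserve both
invariants.

\medskip\noindent\emph{Insertions.}
For $s\in S$, let $J_s$ be the part of $\ell$ where $f_t\le f_s$. By
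Lemma~\ref{le:two}(i) it is a closed interval. If it has more than one point, then its
lower end is an $(s,t)$-breakpoint or infinite, and its upper end is a
$(t,s)$-breakpoint or infinite. The part of $\ell$ where $f_t\le F$ is
$J:=\bigcap_{s\in S}J_s$. This is again a closed interval, and it contains the last
query point $z$. Inside a window labeled $s$, it coincides with $J_s$. We can
therefore find $J$ by walking up and down from a window containing $z$, inspecting
the windows that meet $J$.

If $J$ is a single point, the windows remain valid as they are. Otherwise we delete
the windows contained in $J$, cut $J$ out of the others, which may split one window
in two, and add $J$ as a window labeled $t$. This preserves (I1). For (I2), suppose
$J$ has a finite lower end $u$, and let $s$ label the window just below $u$. The
points just below $u$ are not in $J_s$, whereas $J\subseteq J_s$. So $u$ is the lower
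end of $J_s$, and hence an $(s,t)$-breakpoint. The upper end is symmetric.

\medskip\noindent\emph{Running time.}
An insertion creates at most two windows, so at most $2m$ windows are ever created or
deleted. All but at most two of the windows inspected by an insertion are deleted by
it. Thus we perform $\Oh(m)$ searches and updates in the tree and the queue, each in
$\Oh(\log m)$ time, and we use $\Oh(m)$ storage.

It remains to compute breakpoints and collapse times in constant time. Translate the
plane and shift the weights so that $b$ is the origin and $w_b=0$. If $|w_a|=|a|$,
then $f_a-f_b$ never changes sign, so $a$ and $b$ have no breakpoint. Otherwise write
$z=(x,y)$ and $\rho=|z|$. Squaring the equation $|az|=\rho-w_a$ shows that
$f_a(z)=f_b(z)$ implies
\begin{equation}\label{eq:plane}
2\langle a,z\rangle-2w_a\rho=|a|^2-w_a^2\ne0 .
\end{equation}
This is a plane $H_a$ in $(x,y,\rho)$-space that misses the origin. A line that misses
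the origin meets the cone $\rho^2=x^2+y^2$ in at most two points, which we can find
from a quadratic equation and then test. So in each case it suffices to intersect
$H_a$ with a second, different plane.

For a breakpoint on $\ell$, take the plane $x=\text{const}$ given by $\ell$. If $H_a$
has this form at all, its constant lies strictly between the $x$-coordinates of $a$
and $b$, so the planes differ. For the collapse of a window labeled $b$ with neighbors
labeled $a\ne c$, take $H_c$. If the two equations~\eqref{eq:plane} were proportional
with factor $\lambda\ne0$, then $(a,w_a)=\lambda(c,w_c)$ and $\lambda=\lambda^2$,
contradicting $a\ne c$. If $a=c$, the window never collapses, by transitivity.
\end{proof}

\section{A simpler $k$-OPT algorithm}

We now turn to a complete graph with symmetric edge lengths $d$ and a given tour
$v_1,\dots,v_n$. Put $v_{n+1}:=v_1$ and $e_t:=v_tv_{t+1}$. A \emph{$k$-move} removes
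$k$ edges from the tour and inserts $k$ edges, possibly including removed ones, so
that the result is again a tour. A \emph{best} $k$-move is one that yields the
shortest tour.

Let the removed edges be $e_{t_1},\dots,e_{t_k}$ with $t_1<\dots<t_k$. The $a$-th of
them has two \emph{ends} $(a,0)$ and $(a,1)$, located at $v_{t_a}$ and $v_{t_a+1}$.
Two ends may be located at the same vertex. What remains of the tour is $k$ paths,
possibly single vertices, joining $(a,1)$ to $(a+1,0)$ with $a+1$ taken cyclically.
The inserted edges form a perfect matching $M$ on the $2k$ ends. They produce a tour
exactly when $M$ and the $k$ paths form a single cycle. This condition does not depend
on the positions $t_a$, and we call $M$ \emph{valid} if it holds.

\begin{theorem}\label{th:kopt}
For each fixed $k\ge3$, a best $k$-move for a tour on $n$ vertices can be found in
$\Oh(n^{\floor{2k/3}+1})$ time.
\end{theorem}

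\begin{proof}
There are $\Oh(1)$ valid matchings, so we may fix $M$ and optimize over
$t_1<\dots<t_k$. For $0\le j\le k$, let $A_j$ be the set of indices $a\le j$ such that
$M$ matches an end of the $a$-th removed edge to an end of the $b$-th for some $b>j$.
Clearly $|A_j|\le j$. Also $|A_j|\le2(k-j)$, because the last $k-j$ removed edges have
only that many ends. Therefore
\[
3|A_j|\le 2j+2(k-j)=2k .
\]

Define an acyclic digraph whose nodes are the triples
$\bigl(t,\,j,\,(t_a)_{a\in A_j}\bigr)$ with $0\le t\le n$, $0\le j\le k$, and
$1\le t_a\le n$. Such a node records that $j$ of the edges $e_1,\dots,e_t$ have been
removed, along with the positions that are still needed. A node with $t<n$ has up to
two outgoing arcs.
\begin{itemize}
\item \emph{Keep $e_{t+1}$.} Increase $t$ by one, at cost $0$.
\item \emph{Remove $e_{t+1}$}, if $j<k$. Put $t_{j+1}:=t+1$ and go to
$\bigl(t+1,\,j+1,\,(t_a)_{a\in A_{j+1}}\bigr)$. The cost is $-d(e_{t+1})$ plus the
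lengths of the edges of $M$ whose larger index is $j+1$, where we read $d(v,v)$
as~$0$.
\end{itemize}
The second arc and its cost are well defined, since all the positions involved have
indices in $A_j\cup\{j+1\}$.

We have $A_0=A_k=\emptyset$. The paths from $(0,0,\emptyset)$ to $(n,k,\emptyset)$
correspond bijectively to the sequences $t_1<\dots<t_k$. Every removed or inserted
edge is counted once along a path, so its cost is the change in tour length. The
digraph has $\Oh(n^{\floor{2k/3}+1})$ nodes and arcs, and processing the nodes in
order of $t$ finds a cheapest path in time linear in this number.
\end{proof}

The storage used here is bounded by the running time, whereas the algorithm
of~\cite{BBJW} needs only $\Oh(n)$ storage besides the input.

\section{Conclusion}

Both speedups of de Berg et al.\ follow from a left-to-right scan that keeps only
what the remaining input can use: the nearest sites along one line in the first case,
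and at most $\floor{2k/3}$ positions in the second.

Two questions remain for tours in the plane. Can pyramidal tours be computed in
$\Oh(n\log n)$ time for every order? The extra logarithm in
Theorem~\ref{th:pyramidal} arises because the weights become known in one order while
the sweep needs them in another. And can bitonic tours be computed in $o(n\log n)$
time when the points are given in sorted order?

\begin{thebibliography}{99}

\bibitem{AAAH}
M.~H. Albert, R.~E.~L. Aldred, M.~D. Atkinson, and D.~A. Holton.
Algorithms for pattern involvement in permutations.
In \emph{Proc.\ 12th ISAAC}, 2001.

\bibitem{BS}
J.~L. Bentley and J.~B. Saxe.
Decomposable searching problems I: Static-to-dynamic transformation.
\emph{J. Algorithms}, 1:301--358, 1980.

\bibitem{BBJW}
M.~de Berg, K.~Buchin, B.~M.~P. Jansen, and G.~Woeginger.
Fine-grained complexity analysis of two classic TSP variants.
In \emph{Proc.\ 43rd ICALP}, pages 5:1--5:14, 2016.
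Theorem numbers refer to arXiv:1607.02725.

\bibitem{CLRS}
T.~H. Cormen, C.~E. Leiserson, R.~L. Rivest, and C.~Stein.
\emph{Introduction to Algorithms}. MIT Press, 3rd edition, 2009.

\bibitem{CKS}
M.~Cygan, {\L}.~Kowalik, and A.~Soca{\l}a.
Improving TSP tours using dynamic programming over tree decompositions.
arXiv:1703.05559, 2017.

\bibitem{Fortune}
S.~Fortune.
A sweepline algorithm for Voronoi diagrams.
\emph{Algorithmica}, 2:153--174, 1987.

\bibitem{Gaspers}
S.~Gaspers.
Path decompositions of sparse graphs via Gaussian sweeps and faster exponential
algorithms. arXiv:2611.05146, 2026.

\bibitem{GH}
T.~Graf and K.~Hinrichs.
A plane-sweep algorithm for the all-nearest-neighbors problem for a set of convex
planar objects. In \emph{Proc.\ 3rd WADS}, pages 349--360, 1993.

\bibitem{HNS}
K.~Hinrichs, J.~Nievergelt, and P.~Schorn.
An all-round sweep algorithm for 2-dimensional nearest-neighbor problems.
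\emph{Acta Informatica}, 29:383--394, 1992.

\bibitem{Park}
J.~K. Park.
A special case of the $n$-vertex traveling-salesman problem that can be solved in
$O(n)$ time. \emph{Inf. Process. Lett.}, 40:247--254, 1991.

\bibitem{Snoeyink}
J.~Snoeyink.
Point location. In \emph{Handbook of Discrete and Computational Geometry}.
CRC Press, 2nd edition, 2004.

\bibitem{WX}
H.~Wang and J.~Xue.
Near-optimal algorithms for shortest paths in weighted unit-disk graphs.
arXiv:1903.05255, 2019.

\end{thebibliography}

\end{document}
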